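\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[lmargin=3.5cm, rmargin=3.5cm]{geometry}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof that point-to-line last passage percolation is invariant for PushASEP with a wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of FitzGerald identifies the invariant measure of PushASEP with a wall as the law of a vector of
point-to-line last passage times with geometric weights. We derive this theorem, for all admissible rates,
from three commutation relations between the jumps of the particles. The proof uses no determinants, no
auxiliary array of particles and no formula for a probability mass function.
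\end{abstract}

\paragraph{2020 Mathematics Subject Classification.} 60K35, 60J27, 60C05

\section{Introduction}

Point-to-line last passage percolation is a basic model for growth from a flat interface in the
Kardar-Parisi-Zhang universality class, see for example \cite{baik_rains, sasamoto}. It also describes the
equilibrium of particle systems confined by a wall. This was discovered by FitzGerald and Warren \cite{FW} for
reflected Brownian motions and by FitzGerald \cite{F} for the lattice model PushASEP of Borodin and Ferrari
\cite{BF}. In this paper we give a short, self-contained proof of the lattice result.

Fix $v_1, \ldots, v_n \in (0, 1)$. \emph{PushASEP with a wall} is the continuous-time Markov chain on
\begin{equation*}
W^n_{\geq 0} = \{ y \in \mathbb{Z}^n : 0 \leq y_1 \leq \ldots \leq y_n \}
\end{equation*}
in which particle $i$, at position $y_i$, makes two kinds of move. At rate $v_i$ it steps to the right and
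\emph{pushes} along every particle of higher index that shares its site. At rate $v_i^{-1}$ it attempts a step
to the left, which is \emph{blocked} if $y_i = y_{i-1}$. The wall is expressed by the convention $y_0 = 0$,
which we use throughout.

For the percolation model, take independent random variables $g_{ij}$, indexed by $i, j \geq 1$ with
$i + j \leq n+1$, such that
\begin{equation*}
P(g_{ij} = m) = (1 - v_i v_{n-j+1}) (v_i v_{n-j+1})^m, \qquad m \geq 0.
\end{equation*}
The point-to-line last passage time from $(k, l)$ is
\begin{equation}
\label{lpp_defn}
G(k, l) = \max_{\gamma} \sum_{(i, j) \in \gamma} g_{ij},
\end{equation}
where $\gamma$ ranges over the paths with steps $(1, 0)$ and $(0, 1)$ which start at $(k, l)$ and end on the
line $i + j = n+1$. The following is the main result of \cite{F}.

\begin{theorem}[FitzGerald]
\label{main_theorem}
For every $n \geq 1$ and all $v_1, \ldots, v_n \in (0, 1)$, PushASEP with a wall has a unique invariant
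probability measure. A random vector $(Y_1^*, \ldots, Y_n^*)$ with this law satisfies
\begin{equation*}
(Y_1^*, \ldots, Y_n^*) \stackrel{d}{=} (G(1, n), \ldots, G(1, 1)).
\end{equation*}
\end{theorem}

Our proof rests on the fact that both sides are built from the same moves. Adding a row to the percolation
environment amounts to letting particles $1, \ldots, n$ in turn make a geometric number of right jumps. In
Section \ref{push_asep} we show that this operation commutes with the generator of PushASEP up to a single
term at the wall, which lowers the rate at which the first particle leaves the origin. For the weights $g_{ij}$
above, the rate is lowered to exactly zero. The first particle then serves as a wall for the other $n-1$, and
the theorem follows by induction in Section \ref{point_to_line}.

The two proofs in \cite{F} are the only earlier ones that we know. The first finds determinantal formulas for
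the transition probabilities and for both laws when the rates are distinct, and concludes by continuity. The
second, which is recalled and applied in \cite{F2}, embeds PushASEP in an array of $n(n+1)/2$ particles with
state-dependent rates. It guesses the time reversal of the array and checks both sets of rates against the
joint mass function of all the $G(k, l)$. These arguments give additional information, namely explicit formulas
and dynamical reversibility, which we do not recover. Nor do we revisit the separate argument in \cite{F} that
relates $Y_n^*$ to the supremum of a non-colliding walk.

Several of our ingredients come from earlier work. The row-by-row construction of the passage times, with a new
particle inserted at the origin, is taken from \cite{F, FW} and uses a kernel studied by Dieker and Warren
\cite{DW}. That this kernel intertwines the systems with $n-1$ and $n$ particles is noted at the end of Section
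5 of \cite{F}, as a consequence of the stationary array; we go in the opposite direction and prove the
intertwining first. Iwao, Motegi and Scrimshaw \cite{IMS} expressed the kernels of \cite{DW} through
noncommuting single-jump operators that satisfy the Knuth relations. The part of our calculation that involves
only right jumps is an instance of the commutativity which Fomin and Greene \cite{FG} deduce from those
relations, and our relations between left and right jumps have the same form as those of Fomin's Schur
operators \cite{Fomin}. Passing a generator through a product by a telescoping local identity is a standard
device for integrable models, see \cite{DEHP, Sutherland}. Our contribution is to carry this out with a wall and
to observe that the boundary term removes one particle. No result of these papers is assumed below.

\section{PushASEP with a wall}
\label{push_asep}

\subsection{Commutation relations}

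We write maps of $W^n_{\geq 0}$ to the right of their arguments, so that \emph{products are read from left to
right}. For $1 \leq i \leq n$, the right and left jumps of particle $i$ are the maps $R_i$ and $L_i$ given by
\begin{equation*}
(yR_i)_l = \begin{cases} y_l & \text{ if } l < i, \\ \max(y_l, y_i + 1) & \text{ if } l \geq i, \end{cases}
\qquad
(yL_i)_l = \begin{cases} y_l & \text{ if } l \neq i, \\ \max(y_i - 1, y_{i-1}) & \text{ if } l = i. \end{cases}
\end{equation*}
Taking the maximum with the same number twice has the same effect as taking it once, and so
\begin{equation}
\label{absorb}
y R_j R_k = y R_k \qquad \text{ if } 1 \leq k < j \leq n \text{ and } y_k = y_j.
\end{equation}

We regard measures as row vectors and identify a map $F$ with the stochastic matrix for which
$\delta_y F = \delta_{yF}$. The generator of PushASEP with a wall is then
\begin{equation}
\label{generator}
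Q = \sum_{i=1}^n \left( v_i (R_i - I) + v_i^{-1} (L_i - I) \right).
\end{equation}
Every matrix below has finite norm $\sup_y \sum_z \lvert A(y, z) \rvert$, so products are associative, and
every series below converges in this norm.

Write $[A, B] = AB - BA$. For $0 \leq i < j \leq n$ let $E_{ij}$ be the diagonal matrix with entries
$1_{\{y_i = y_j\}}$, and set
\begin{equation*}
D_j = E_{j-1, j} (R_j - I) \quad \text{ for } 1 \leq j \leq n, \qquad D_{n+1} = 0.
\end{equation*}
In particular, $D_1$ generates right jumps of the first particle at rate one while it is at the wall.

\begin{lemma}
\label{relations}
For $1 \leq i, j \leq n$,
\begin{enumerate}[(i)]
\item $[R_i, R_j] = E_{ij} R_i (R_j - I)$ if $i < j$,
\item $[L_i, R_j] = 0$ if $i \neq j$,
\item $[L_j, R_j] = D_j - D_{j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $y_i < y_j$ then $R_i$ does not move particle $j$ and $R_j$ does not move particle $i$. In either order
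we therefore take the same maxima with $y_i + 1$ and $y_j + 1$, so $y R_i R_j = y R_j R_i$. If $y_i = y_j$ then
$y R_j R_i = y R_i$ by \eqref{absorb}.

(ii) The map $L_i$ changes only co-ordinate $i$, and $(yR_j)_l$ depends only on $y_l$ and $y_j$. Hence
$y L_i R_j$ and $y R_j L_i$ agree in every co-ordinate $l \neq i$. Their $i$-th co-ordinates both equal
$\max(y_i - 1, y_{i-1})$ if $i < j$, and both equal $\max(y_i - 1, y_{i-1}, y_j + 1)$ if $i > j$.

(iii) If $y_{j-1} < y_j$ then $y L_j R_j = y$. Otherwise the left jump is blocked and $y L_j R_j = y R_j$. Thus
$L_j R_j = I + D_j$. Under $R_j L_j$, particle $j$ returns to its site while any particles that it pushed
remain one step to the right. The result is $y R_{j+1}$ if $j < n$ and $y_j = y_{j+1}$, and is $y$ otherwise.
Thus $R_j L_j = I + D_{j+1}$.
\end{proof}

\subsection{An intertwining}

For $0 < a < 1$, the stochastic matrix
\begin{equation}
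\label{T_defn}
T_k = \sum_{m \geq 0} (1 - a v_k) (a v_k)^m R_k^m = (1 - a v_k) (I - a v_k R_k)^{-1}
\end{equation}
makes particle $k$ perform a geometric number of right jumps. Let $P_a = T_1 T_2 \cdots T_n$.

\begin{proposition}
\label{intertwining}
For $0 < a < 1$ we have $(Q - a D_1) P_a = P_a Q$.
\end{proposition}

\begin{proof}
For $1 \leq k \leq n+1$ define
\begin{equation*}
K_k = \sum_{j = k}^n v_j [Q, R_j].
\end{equation*}
We expand this using \eqref{generator} and Lemma \ref{relations}. The left jumps contribute
$\sum_{j = k}^n (D_j - D_{j+1}) = D_k$, and the terms $v_i v_j [R_i, R_j]$ with $i, j \geq k$ sum to zero by
antisymmetry. This leaves
\begin{equation}
\label{K_formula}
K_k = D_k + \sum_{1 \leq i < k \leq j \leq n} v_i v_j E_{ij} R_i (R_j - I).
\end{equation}
In particular $K_1 = D_1$ and $K_{n+1} = 0$. We claim that
\begin{equation}
\label{annihilation}
R_k K_k = 0 \quad \text{ and } \quad K_{k+1} R_k = 0 \qquad \text{ for } 1 \leq k \leq n.
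\end{equation}
By \eqref{K_formula}, row $y$ of $K_k$ vanishes unless $y_{k-1} = y_k$. No configuration in the image of $R_k$
has this property, which gives the first identity. For the second, \eqref{K_formula} shows that row $y$ of
$K_{k+1}$ is a linear combination of differences $\delta_{z R_j} - \delta_z$ with $j > k$ and $z_k = z_j$.
Indeed, either $z = y$, $j = k+1$ and $y_k = y_{k+1}$, or $z = y R_i$ with $i \leq k < j$ and $y_i = y_j$, in
which case $z_k = z_j = y_i + 1$. By \eqref{absorb}, $R_k$ sends each such difference to zero. This proves
\eqref{annihilation}.

It follows that
\begin{equation}
\label{local_identity}
(I - a v_k R_k)(Q - a K_k) = (Q - a K_{k+1})(I - a v_k R_k),
\end{equation}
because the terms in $a^2$ vanish by \eqref{annihilation}, and the terms in $a$ agree since
$K_k - K_{k+1} = v_k [Q, R_k]$. Multiplying \eqref{local_identity} by $T_k$ on the left and on the right, and
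using \eqref{T_defn}, we obtain
\begin{equation*}
(Q - a K_k) T_k = T_k (Q - a K_{k+1}).
\end{equation*}
Applying this for $k = 1, \ldots, n$ in turn gives $(Q - a K_1) P_a = P_a (Q - a K_{n+1})$, as required.
\end{proof}

\section{Point-to-line last passage percolation}
\label{point_to_line}

The maps $R_k$ also carry out the recursion for last passage times.

\begin{lemma}
\label{row_update}
Let $x \in W^n_{\geq 0}$ and $m_1, \ldots, m_n \in \mathbb{Z}_{\geq 0}$. Define $y$ by $y_0 = 0$ and
\begin{equation}
\label{recursion}
y_k = \max(x_k, y_{k-1}) + m_k, \qquad 1 \leq k \leq n.
\end{equation}
Then $(y_1, \ldots, y_n) = x R_1^{m_1} \cdots R_n^{m_n}$.
\end{lemma}

\begin{proof}
The map $R_k^m$ replaces $z_l$ by $\max(z_l, z_k + m)$ for each $l \geq k$. Since $y_k \geq \max(x_k, y_{k-1})$,
induction on $k$ gives
\begin{equation*}
x R_1^{m_1} \cdots R_k^{m_k} = (y_1, \ldots, y_k, \max(x_{k+1}, y_k), \ldots, \max(x_n, y_k)). \qedhere
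\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref{main_theorem}}

\begin{proof}
Let $\pi$ and $\mu$ be the laws on $W^n_{\geq 0}$ of
\begin{equation*}
y = (G(1, n), \ldots, G(1, 1)) \quad \text{ and } \quad x = (0, G(2, n-1), \ldots, G(2, 1))
\end{equation*}
respectively. We have $G(1, n) = g_{1n}$, and splitting the paths in \eqref{lpp_defn} according to their first
step gives $G(1, l) = \max(G(2, l), G(1, l+1)) + g_{1l}$ for $l < n$. This is \eqref{recursion} with
$m_k = g_{1, n-k+1}$. The $m_k$ are independent of each other and of $x$, and
$P(m_k = m) = (1 - v_1 v_k)(v_1 v_k)^m$. Lemma \ref{row_update} therefore shows that $\pi = \mu P_{v_1}$, and
Proposition \ref{intertwining} with $a = v_1$ gives
\begin{equation}
\label{pi_Q}
\pi Q = \mu (Q - v_1 D_1) P_{v_1}.
\end{equation}
Under $\mu$ the first particle is at the wall, so $\mu (L_1 - I) = 0$ and $\mu D_1 = \mu (R_1 - I)$. Hence
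\begin{equation}
\label{frozen}
\mu (Q - v_1 D_1) = \mu \sum_{i=2}^n \left( v_i (R_i - I) + v_i^{-1} (L_i - I) \right).
\end{equation}

We now prove that $\pi Q = 0$ by induction on $n$. By \eqref{pi_Q} it is enough to show that \eqref{frozen}
vanishes. If $n = 1$ the sum is empty. Let $n \geq 2$. On configurations whose first co-ordinate is zero, the
sum in \eqref{frozen} is the generator of PushASEP with a wall for particles $2, \ldots, n$, with parameters
$(v_2, \ldots, v_n)$. The variables $(g_{i+1, j} : i + j \leq n)$ form the environment of size $n-1$ with these
same parameters, and its vector of last passage times is $(G(2, n-1), \ldots, G(2, 1))$. So \eqref{frozen}
vanishes by the inductive hypothesis.

As $Q$ is bounded, the transition matrices of the chain are $e^{tQ}$, and $\pi Q = 0$ gives $\pi e^{tQ} = \pi$
for all $t \geq 0$. Finally, every state leads to $(0, \ldots, 0)$ by left jumps and can be reached from
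$(0, \ldots, 0)$ by right jumps. The chain is therefore irreducible, and $\pi$ is its only invariant
probability measure.
\end{proof}

\begin{thebibliography}{99}

\bibitem{baik_rains}
J.~Baik and E.~M.~Rains.
Algebraic aspects of increasing subsequences.
\emph{Duke Math. J.} 109 (2001), 1--65.

\bibitem{BF}
A.~Borodin and P.~L.~Ferrari.
Large time asymptotics of growth models on space-like paths I: PushASEP.
\emph{Electron. J. Probab.} 13 (2008), 1380--1418.

\bibitem{DEHP}
B.~Derrida, M.~R.~Evans, V.~Hakim and V.~Pasquier.
Exact solution of a 1D asymmetric exclusion model using a matrix formulation.
\emph{J. Phys. A} 26 (1993), 1493--1517.

\bibitem{DW}
A.~B.~Dieker and J.~Warren.
Determinantal transition kernels for some interacting particles on the line.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 44 (2008), 1162--1172.

\bibitem{F}
W.~FitzGerald.
The invariant measure of PushASEP with a wall and point-to-line last passage percolation.
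\emph{Electron. J. Probab.} 26 (2021), 1--26. arXiv:2010.09011.

\bibitem{F2}
W.~FitzGerald.
Pushing, blocking and polynuclear growth.
arXiv:2308.13405.

\bibitem{FW}
W.~FitzGerald and J.~Warren.
Point-to-line last passage percolation and the invariant measure of a system of reflecting Brownian motions.
\emph{Probab. Theory Related Fields} 178 (2020), 121--171.

\bibitem{Fomin}
S.~Fomin.
Schur operators and Knuth correspondences.
\emph{J. Combin. Theory Ser. A} 72 (1995), 277--292.

\bibitem{FG}
S.~Fomin and C.~Greene.
Noncommutative Schur functions and their applications.
\emph{Discrete Math.} 193 (1998), 179--200.

\bibitem{IMS}
S.~Iwao, K.~Motegi and T.~Scrimshaw.
Free fermionic probability theory and K-theoretic Schubert calculus.
arXiv:2311.01116.

\bibitem{sasamoto}
T.~Sasamoto.
Spatial correlations of the 1D KPZ surface on a flat substrate.
\emph{J. Phys. A} 38 (2005), L549--L556.

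\bibitem{Sutherland}
B.~Sutherland.
Two-dimensional hydrogen bonded crystals without the ice rule.
\emph{J. Math. Phys.} 11 (1970), 3183--3186.

\end{thebibliography}

\end{document}
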